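\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\SET}{\mathbf{SET}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\ThM}{\mathbf{Th}(\widehat{\mathcal{M}})}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Sem}{\mathrm{Sem}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
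\newcommand{\pto}{\nrightarrow}

\title{A common proof of two universal properties\\ of categories of models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujii's framework for notions of algebraic theory has two main theorems: a
structure-semantics adjunction, and a universal property of categories of models
in the double category of profunctors. We deduce both, in full generality, from
one observation. The operations provided by a metamodel in a category $\cC$ form
a graded monoid $\cO$ in the slice $\CAT/\cC$. The structure functor is
represented by $\cO$, and each category of models is the category of solutions
in $\cO$ of a system of equations. The two theorems correspond to two choices of
system. We also obtain the comparison of models along a strong monoidal functor,
and a complete proof that categories of models are double limits.
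\end{abstract}

\tableofcontents

\section{Introduction}

An algebra is an object with operations that satisfy some equations, and a
homomorphism is a map that commutes with the operations. The second half of this
description does not mention the equations. One can therefore deal with
homomorphisms once, before any theory has been chosen, and impose the equations
afterwards by passing to a full subcategory. In this paper we use this order of
work to simplify the proofs of the main theorems of Fujii's unified framework
\cite{Fujii}.

In that framework, theories are monoids in a monoidal category $\cM$. Clones,
operads, PROPs and monads arise from different choices of $\cM$. Models are taken
in a category $\cC$ equipped with a \emph{metamodel}, a structure that includes
both enrichments over $\cM$ and oplax actions of $\cM$. The two theorems are as
follows.
\begin{itemize}
\item The semantics functor $\Sem\colon\ThM^\op\to\CAT/\cC$, defined on monoids
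in presheaves on $\cM$, has a left adjoint $\Str$
\cite[Section~9]{Fujii}. This is Theorem~\ref{thm:adj} below.
\item The category of models of a theory carries a universal vertical double
cone in the pseudo double category of profunctors
\cite[Section~10]{Fujii}. This is Theorem~\ref{thm:cone} below.
\end{itemize}

\medskip

Our argument is contained in Section~\ref{sec:operations}. For $X\in\cM$, let
$\cO_X$ be the category of objects of $\cC$ equipped with one operation of degree
$X$, subject to no axioms. These categories form a graded monoid $\cO$ in
$\CAT/\cC$, and we take
\[
\Str=(\CAT/\cC)(-,\cO).
\]
A system of equations $S$ can be solved in $\cO$, which gives a category $S(\cO)$
over $\cC$. It can also be solved in $\Str(V)$, which gives a set $S(\Str(V))$.
The universal property of a product then yields
\begin{equation}\label{eq:main}
(\CAT/\cC)(V,S(\cO))\cong S(\Str(V)).
\end{equation}
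When $S$ is the multiplication table of a monoid in presheaves, \eqref{eq:main}
is the adjunction (Section~\ref{sec:adj}). When $S$ consists of the unit and
multiplication laws of a model, \eqref{eq:main} is the universality of the cone
(Section~\ref{sec:double}). The clause about profunctors in the latter theorem
holds because the forgetful functor is faithful.

\medskip

Fujii proves the two theorems separately; see also the thesis \cite{Thesis}. For
the first, he defines $\Str$ by an end, gives it a monoid structure, and matches
three kinds of data, considering objects and then morphisms. For the second, he
constructs the comparison functor afresh. Drummond-Cole, Hirsh and Lejay
\cite{DHL} prove the adjunction for enriched categories, also by an end and a
matching of data. These proofs are already brief, partly because they leave
routine verifications to the reader, and our bijections are the same as theirs.
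The simplification lies in what has to be verified. Since $\Str$ is a
hom-functor, its functoriality and its monoid laws are inherited from $\cO$.
Since $S(\cO)$ is a full subcategory of a product, no comparison functor has to
be constructed, or shown to be unique, in either theorem. One calculation
(Lemma~\ref{lem:O}) and one proposition (Proposition~\ref{prop:main}) serve for
both. The remaining work for the second theorem is to read its statement in terms
of elements, which any proof must do.

Two further results of \cite{Fujii} come at little cost. The comparison of models
along a strong monoidal functor is derived there from a pseudofunctor on a
bicategory of monoidal profunctors; here it is the equivalence of two pairs of
equations (Proposition~\ref{prop:compare}). The identification of categories of
models with double limits is only sketched there; we prove it in
Corollary~\ref{cor:limit}.

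\medskip

The ingredients are known. Each $\cO_X$ is the category of algebras for an
endoprofunctor, whose universal property is recorded in \cite{nLab}. Such
categories, and their full subcategories defined by equations, also appear in
\cite{Neumann}. That an internal algebra induces a contravariant adjunction is
Freyd's idea \cite{Freyd}, and \eqref{eq:main} follows his pattern.
Structure-semantics adjunctions go back to Lawvere \cite{Lawvere}. For monads,
Street \cite{Street} treats the adjunction together with the universal property
of the category of algebras. Our contribution is to recognise $\cO$ as an
internal algebra from which both of Fujii's theorems follow. Earlier work is used
below for definitions and for identifying our statements with Fujii's, and the
proofs are self-contained.

\section{Set theoretic conventions}

We fix a Grothendieck universe and, as in \cite{Fujii}, call its elements
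\textbf{large}. The categories of large sets and of large categories are $\SET$
and $\CAT$. For a large category $\cC$, the slice $\CAT/\cC$ has large hom-sets.
It also has products indexed by large sets, namely the fibre products over $\cC$.
We name an object of $\CAT/\cC$ by its domain when the functor to $\cC$ is an
evident forgetful functor.

\section{Metamodels and models}

This section recalls the definitions of \cite{Fujii} in algebraic notation. Fix a
\textbf{metatheory}, that is, a large monoidal category $(\cM,I,\otimes)$, with
constraints $\lambda$, $\rho$ and $a$. A \textbf{theory} is a monoid
$\sT=(T,e,m)$ in $\cM$.

\begin{definition}
A \textbf{graded monoid} $G$ is a lax monoidal functor $\cM^\op\to\SET$. It thus
consists of large sets $G_X$, for $X\in\cM$, and three kinds of operation,
\[
r^*\colon G_X\to G_{X'}\quad(r\colon X'\to X),\qquad 1\in G_I,\qquad
\cdot\;\colon G_Y\times G_X\to G_{Y\otimes X}.
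\]
These satisfy $\id^*x=x$, $s^*r^*x=(rs)^*x$ and
\begin{equation}\label{eq:laws}
\begin{gathered}
(s\otimes r)^*(y\cdot x)=s^*y\cdot r^*x,\\
1\cdot x=\lambda^*x,\qquad x\cdot 1=\rho^*x,\qquad
(z\cdot y)\cdot x=a^*(z\cdot(y\cdot x)).
\end{gathered}
\end{equation}
A \textbf{homomorphism} is a family of functions preserving the operations.
\end{definition}

Graded monoids are the monoids in $\widehat{\cM}=[\cM^\op,\SET]$ under Day
convolution \cite{Day}, and their category is written $\ThM$. The same operations
and equations define graded monoids in any category with finite products.

\begin{definition}
A \textbf{metamodel} of $\cM$ in a large category $\cC$ is a functor
\[
\Phi\colon\cM^\op\times\cC^\op\times\cC\to\SET,\qquad (X,A,B)\mapsto\Phi_X(A,B),
\]
together with elements $1_C\in\Phi_I(C,C)$ and multiplications
\[
\cdot\;\colon\Phi_Y(B,C)\times\Phi_X(A,B)\to\Phi_{Y\otimes X}(A,C).
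\]
We write $r^*x$, $xf$ and $gx$ for the actions of morphisms in the three
variables of $\Phi$; these actions commute with one another. The axioms are
\eqref{eq:laws} and naturality in $\cC$:
\begin{equation}\label{eq:nat}
\begin{gathered}
f1_A=1_Bf\quad(f\colon A\to B),\\
g(y\cdot x)=(gy)\cdot x,\qquad (yg)\cdot x=y\cdot(gx),\qquad
(y\cdot x)g=y\cdot(xg),
\end{gathered}
\end{equation}
whenever the expressions are defined.
\end{definition}

Fix a metamodel $(\cC,\Phi)$. Each $C\in\cC$ has a graded monoid $\End(C)$, with
$\End(C)_X=\Phi_X(C,C)$. A morphism $f\colon C\to C'$ \textbf{intertwines}
$x\in\End(C)_X$ with $x'\in\End(C')_X$ if $fx=x'f$. Identities intertwine $x$
with itself, and intertwiners compose.

\begin{definition}\label{def:model}
A \textbf{model of a theory} $\sT$ is a pair $(C,t)$, where $t\in\End(C)_T$
satisfies $e^*t=1_C$ and $m^*t=t\cdot t$. A morphism $(C,t)\to(C',t')$ is a
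morphism of $\cC$ intertwining $t$ with $t'$.

A \textbf{model of a graded monoid} $P$ is a pair $(C,\xi)$, where
$\xi\colon P\to\End(C)$ is a homomorphism. A morphism $(C,\xi)\to(C',\xi')$ is a
morphism of $\cC$ intertwining $\xi(p)$ with $\xi'(p)$ for every $p$.
\end{definition}

We write $\Mod(\sT,\Phi)$ and $\Mod(P,\Phi)$ for the resulting categories over
$\cC$, usually omitting $\Phi$. The \textbf{semantics functor}
$\Sem\colon\ThM^\op\to\CAT/\cC$ sends $P$ to $\Mod(P)$, and a homomorphism
$\beta$ to the functor $(C,\xi)\mapsto(C,\xi\beta)$.

\section{Categories of models as categories of solutions}\label{sec:operations}

We first collect the graded monoids $\End(C)$ into a single graded monoid over
$\cC$. We then solve equations in it.

\subsection{The graded monoid of operations}

\begin{definition}
For $X\in\cM$, the category $\cO_X$ over $\cC$ has as objects the pairs $(C,x)$
with $x\in\End(C)_X$, and as morphisms the intertwiners.
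\end{definition}

A product $\prod_j\cO_{X_j}$ in $\CAT/\cC$ has objects $(C,(x_j)_j)$. Its
morphisms are the morphisms of $\cC$ intertwining $x_j$ with $x'_j$ for every
$j$. The empty product is $\cC$.

\begin{lemma}\label{lem:O}
The operations of the graded monoids $\End(C)$ make $\cO=(\cO_X)_{X\in\cM}$ a
graded monoid in $\CAT/\cC$.
\end{lemma}

\begin{proof}
Let $f\colon C\to C'$ intertwine $x$ with $x'$ and $y$ with $y'$. Then
$f(r^*x)=r^*(fx)=r^*(x'f)=(r^*x')f$. By \eqref{eq:nat}, we also have
$f1_C=1_{C'}f$ and
\[
f(y\cdot x)=(fy)\cdot x=(y'f)\cdot x=y'\cdot(fx)=y'\cdot(x'f)=(y'\cdot x')f.
\]
So the three operations are functors over $\cC$. Each axiom compares two functors
over $\cC$ with values in some $\cO_X$. They agree on objects because each
$\End(C)$ is a graded monoid, and hence on morphisms because $\cO_X\to\cC$ is
faithful.
\end{proof}

Hom-functors preserve products, so we obtain the \textbf{structure functor}
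\[
\Str=(\CAT/\cC)(-,\cO)\colon\CAT/\cC\to\ThM^\op.
\]
For $V\colon\cA\to\cC$, an element of $\Str(V)_X$ amounts to a family
$(x_A\in\Phi_X(VA,VA))_{A\in\cA}$ such that
\begin{equation}\label{eq:end}
(Vf)x_A=x_B(Vf)\qquad\text{for all }f\colon A\to B.
\end{equation}
The operations are computed componentwise. Thus
$\Str(V)_X=\int_A\Phi_X(VA,VA)$, and $\Str$ is the structure functor of
\cite[Section~9]{Fujii}.

\subsection{Systems of equations}

\begin{definition}
A \textbf{system} $S$ consists of a large family of variables $x_j$, each with a
degree $X_j\in\cM$, and a set of equations. Each equation relates two terms of
the same degree, built from the variables by the three operations.

For a graded monoid $G$, let $S(G)\subseteq\prod_jG_{X_j}$ be the set of
solutions of $S$ in $G$. Let $S(\cO)\subseteq\prod_j\cO_{X_j}$ be the full
subcategory of those $(C,(x_j)_j)$ for which $(x_j)_j$ solves $S$ in $\End(C)$.
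\end{definition}

\begin{proposition}\label{prop:main}
Composition with the projections $\pi_j\colon S(\cO)\to\cO_{X_j}$ is a bijection
\[
(\CAT/\cC)(V,S(\cO))\cong S(\Str(V)),
\]
natural in $V\colon\cA\to\cC$.
\end{proposition}

\begin{proof}
Morphisms $V\to\prod_j\cO_{X_j}$ correspond, naturally in $V$, to families
$(x_j)_j\in\prod_j\Str(V)_{X_j}$. Such a morphism factors through the full
subcategory $S(\cO)$ exactly when, for each $A\in\cA$, the components
$((x_j)_A)_j$ solve $S$ in $\End(VA)$. As the operations of $\Str(V)$ are
componentwise, this says that $(x_j)_j$ solves $S$ in $\Str(V)$.
\end{proof}

Both parts of Definition~\ref{def:model} describe categories of the form
$S(\cO)$.

\begin{example}\label{ex:P}
For a graded monoid $P$, let $S_P$ have a variable $x_p$ of degree $X$ for each
$X\in\cM$ and $p\in P_X$, and the equations
\[
x_{r^*p}=r^*x_p,\qquad x_1=1,\qquad x_{q\cdot p}=x_q\cdot x_p.
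\]
A solution in $G$ is a homomorphism $P\to G$. Hence $S_P(G)=\ThM(P,G)$ and
$S_P(\cO)=\Mod(P)$.
\end{example}

\begin{example}\label{ex:T}
For a theory $\sT$, let $S_\sT$ have one variable $t$ of degree $T$, and the
equations $e^*t=1$ and $m^*t=t\cdot t$. Then $S_\sT(\cO)=\Mod(\sT)$, a full
subcategory of $\cO_T$.
\end{example}

\subsection{Change of metatheory}

Let $F\colon\cN\to\cM$ be a strong monoidal functor, with invertible constraints
$\kappa_0\colon I\to FI$ and $\kappa\colon FY\otimes FX\to F(Y\otimes X)$. It
sends a theory $\sT$ in $\cN$ to the theory
$F\sT=(FT,Fe\circ\kappa_0,Fm\circ\kappa)$. It pulls $\Phi$ back to the metamodel
$F^*\Phi$ of $\cN$ with $(F^*\Phi)_X=\Phi_{FX}$, units $(\kappa_0^{-1})^*1_C$ and
multiplication $(\kappa^{-1})^*(y\cdot x)$.

\begin{proposition}[{\cite[Section~8]{Fujii}}]\label{prop:compare}
We have $\Mod(\sT,F^*\Phi)=\Mod(F\sT,\Phi)$ as categories over $\cC$.
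\end{proposition}

\begin{proof}
Both are full subcategories of $\cO_{FT}$. The first is defined by
\[
(Fe)^*t=(\kappa_0^{-1})^*1,\qquad (Fm)^*t=(\kappa^{-1})^*(t\cdot t).
\]
Applying the bijections $\kappa_0^*$ and $\kappa^*$ gives the equations that
define the second.
\end{proof}

\section{The structure-semantics adjunction}\label{sec:adj}

The first theorem is Proposition~\ref{prop:main} for the systems $S_P$.

\begin{theorem}[{\cite[Section~9]{Fujii}}]\label{thm:adj}
For every metatheory $\cM$ and every metamodel $(\cC,\Phi)$ of $\cM$, the functor
$\Str\colon\CAT/\cC\to\ThM^\op$ is left adjoint to $\Sem$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:main} and Example~\ref{ex:P} give a bijection
\[
(\CAT/\cC)(V,\Sem(P))\cong\ThM(P,\Str(V)),\qquad K\mapsto(p\mapsto\pi_pK),
\]
natural in $V$. It is natural in $P$ because
$\pi_p\circ\Sem(\beta)=\pi_{\beta(p)}$ for every homomorphism $\beta$.
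\end{proof}

\section{The double categorical universal property}\label{sec:double}

The second theorem comes from Proposition~\ref{prop:main} for the systems
$S_\sT$. To state it we need the pseudo double category of profunctors
\cite{GP}, which we take in the orientation called $\mathbb{PROF}^\op$ in
\cite{Fujii}.

\subsection{Squares}

The objects are large categories and the vertical morphisms are functors. A
horizontal morphism $H\colon\cA\pto\cA'$ is a functor
$\cA^\op\times\cA'\to\SET$. A square with top $H$, bottom $Q\colon\cB\pto\cB'$
and sides $V\colon\cA\to\cB$, $V'\colon\cA'\to\cB'$ is a natural transformation
\[
\theta\colon H\Rightarrow Q(V-,V'-).
\]
Vertical composition of squares, written $\circ$, is composition of components.
The horizontal identity $I_\cA$ is the hom-functor, and the square $I_V$ is the
action of $V$ on morphisms. Horizontal composition is given by
\[
(H'\diamond H)(A,A'')=\int^{A'}H'(A',A'')\times H(A,A'),\qquad
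(\theta'\diamond\theta)[h',h]=[\theta'(h'),\theta(h)].
\]
The unit isomorphisms are $h\mapsto[h,\id]$ and $h\mapsto[\id,h]$, with inverses
$[h,f]\mapsto hf$ and $[g,h]\mapsto gh$. We write $\iota$ for the unit
isomorphism $I_\cA\cong I_\cA\diamond I_\cA$.

The metamodel provides horizontal morphisms $\Phi_X\colon\cC\pto\cC$ and three
kinds of square with identity sides:
\[
\Phi_r(x)=r^*x,\qquad \phi_0(f)=f1,\qquad \phi[y,x]=y\cdot x.
\]
Here $\phi_0\colon I_\cC\Rightarrow\Phi_I$ and
$\phi\colon\Phi_Y\diamond\Phi_X\Rightarrow\Phi_{Y\otimes X}$. For
$V\colon\cA\to\cC$, let $\Sq(V)_X$ be the set of squares
$v\colon I_\cA\Rightarrow\Phi_X(V-,V-)$. Pasting gives three operations on these
sets:
\[
r^*v=\Phi_r\circ v,\qquad 1=\phi_0\circ I_V,\qquad
w\cdot v=\phi\circ(w\diamond v)\circ\iota.
\]
The following form of the Yoneda lemma identifies them.

\begin{lemma}\label{lem:yoneda}
The maps $v\mapsto(v(\id_A))_{A\in\cA}$ are bijections $\Sq(V)_X\cong\Str(V)_X$
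that preserve the three operations. They are natural in $V$, where a morphism $K$
of $\CAT/\cC$ acts on squares by $v\mapsto v\circ I_K$.
\end{lemma}

\begin{proof}
For $f\colon A\to B$, naturality of $v$ gives
$v(f)=(Vf)v(\id_A)=v(\id_B)(Vf)$. So the family $(v(\id_A))_A$ satisfies
\eqref{eq:end} and determines $v$. Conversely, given a family satisfying
\eqref{eq:end}, the formula $v(f)=(Vf)x_A=x_B(Vf)$ is natural in $B$ by its first
expression and in $A$ by its second.

Since $\iota(\id_A)=[\id_A,\id_A]$, the squares $r^*v$, $1$ and $w\cdot v$ take
$\id_A$ to $r^*(v(\id_A))$, $1_{VA}$ and $w(\id_A)\cdot v(\id_A)$. Finally,
$(v\circ I_K)(\id_A)=v(\id_{KA})$.
\end{proof}

\subsection{The universal cone}

\begin{definition}\label{def:cone}
A \textbf{vertical double cone over $\Phi(\sT)$}, or \textbf{cone}, is a functor
$V\colon\cA\to\cC$ from a large category, with a square $v\in\Sq(V)_T$ such that
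\[
\Phi_e\circ v=\phi_0\circ I_V,\qquad
\Phi_m\circ v=\phi\circ(v\diamond v)\circ\iota.
\]
\end{definition}

These are the two pasting equations of \cite[Section~10]{Fujii}. They say
precisely that $v$ solves $S_\sT$ in $\Sq(V)$.

Let $U\colon\Mod(\sT)\to\cC$ be the forgetful functor. Let $u\in\Sq(U)_T$
correspond, under Lemma~\ref{lem:yoneda}, to the inclusion $\Mod(\sT)\to\cO_T$.
Thus $u(f)=ft=t'f$ for $f\colon(C,t)\to(C',t')$.

\begin{theorem}[{\cite[Section~10]{Fujii}}]\label{thm:cone}
For every metatheory $\cM$, theory $\sT$ in $\cM$ and metamodel $(\cC,\Phi)$ of
$\cM$, the following hold.
\begin{enumerate}
\item The triple $(\Mod(\sT),U,u)$ is a cone.
\item For every cone $(\cA,V,v)$ there is a unique functor
$K\colon\cA\to\Mod(\sT)$ with $UK=V$ and $v=u\circ I_K$.
\item Let $(\cA,V,v)$ and $(\cA',V',v')$ be cones, with corresponding functors
$K$ and $K'$. Let $H\colon\cA\pto\cA'$, and let
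$\theta\colon H\Rightarrow I_\cC(V-,V'-)$ be a square such that the composites
\begin{align*}
&H\cong H\diamond I_\cA\xrightarrow{\ \theta\diamond v\ }
I_\cC\diamond\Phi_T\cong\Phi_T,\\
&H\cong I_{\cA'}\diamond H\xrightarrow{\ v'\diamond\theta\ }
\Phi_T\diamond I_\cC\cong\Phi_T
\end{align*}
are equal. Then there is a unique square
$\sigma\colon H\Rightarrow I_{\Mod(\sT)}(K-,K'-)$ with $\theta=I_U\circ\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{ex:T}, Proposition~\ref{prop:main} and Lemma~\ref{lem:yoneda} give
\[
(\CAT/\cC)(V,U)\cong S_\sT(\Str(V))\cong S_\sT(\Sq(V)),
\]
naturally in $V$. The identity of $U$ goes to $u$, so $K$ goes to $u\circ I_K$.
This proves (1) and (2).

In (3), the two composites send $h\in H(A,A')$ to $\theta(h)v(\id_A)$ and
$v'(\id_{A'})\theta(h)$. We have $KA=(VA,v(\id_A))$ and
$K'A'=(V'A',v'(\id_{A'}))$. The hypothesis therefore says that $\theta$ takes
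values in the subfunctor $\Mod(\sT)(K-,K'-)$ of $\cC(V-,V'-)$. The square
$\sigma$ is its unique factorisation through this subfunctor.
\end{proof}

\subsection{From cones to double limits}

Let $\Delta_a$ be the category of finite ordinals and monotone maps, monoidal
under ordinal sum. Write $!_n\colon n\to1$ for the unique maps to its terminal
object, and $\sU$ for the monoid $(1,!_0,!_2)$. A theory $\sT$ is classified by a
strong monoidal functor $F\colon\Delta_a\to\cM$ with $Fn=T^{\otimes n}$ and
$F\sU=\sT$ \cite[Section~VII.5]{MacLane}. Put $\Psi=F^*\Phi$. Fujii's lax double
functor $\Phi(\sT)$ is this metamodel, viewed as a diagram with one object $\cC$
and horizontal morphisms $\Psi_n$.

For this diagram, the definitions of Grandis and Par\'e \cite[Section~4]{GP} read
as follows, with $\Sq$ now formed from $\Psi$. A \textbf{double cone} is a
functor $V\colon\cA\to\cC$ with squares $v_n\in\Sq(V)_n$, one for each $n$, such
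that
\begin{equation}\label{eq:GP}
r^*v_n=v_k\quad(r\colon k\to n),\qquad v_0=1,\qquad v_{k+n}=v_k\cdot v_n.
\end{equation}
A \textbf{double limit} is a double cone satisfying clauses (2) and (3) of
Theorem~\ref{thm:cone}, where each equation involving $v$ is imposed on every
$v_n$.

\begin{corollary}\label{cor:limit}
The category $\Mod(\sT,\Phi)$ is the apex of a double limit of $\Phi(\sT)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:compare}, $\Mod(\sT,\Phi)=\Mod(\sU,\Psi)$. Since $1$ is
terminal, the first condition in \eqref{eq:GP} says exactly that
$v_n={!_n^*}v_1$ for all $n$. Given this, the equations $v_0=1$ and
$v_2=v_1\cdot v_1$ say that $v_1$ is a cone over $\Psi(\sU)$ in the sense of
Definition~\ref{def:cone}. Applying $(!_k+{!_n})^*$ to the second of them gives
$v_{k+n}=v_k\cdot v_n$. Hence $(v_n)_n\mapsto v_1$ is a bijection from double
cones to cones.

The equations in clauses (2) and (3) for $v_n$ follow from those for $v_1$ by
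composing with $\Psi_{!_n}$. Theorem~\ref{thm:cone}, applied to $\sU$ and $\Psi$,
now gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Day}
B.~Day, On closed categories of functors, in \emph{Reports of the Midwest
Category Seminar IV}, Lecture Notes in Mathematics 137, Springer, 1970, 1--38.

\bibitem{DHL}
G.~C. Drummond-Cole, J.~Hirsh and D.~Lejay, Representations are adjoint to
endomorphisms, arXiv:1904.06987.

\bibitem{Freyd}
P.~Freyd, Algebra valued functors in general and tensor products in particular,
\emph{Colloquium Mathematicum} 14 (1966), 89--106.

\bibitem{Fujii}
S.~Fujii, A unified framework for notions of algebraic theory, arXiv:1904.08541.

\bibitem{Thesis}
S.~Fujii, \emph{Foundations of Algebraic Theories and Higher Dimensional
Categories}, doctoral thesis, arXiv:1903.07030.

\bibitem{GP}
M.~Grandis and R.~Par\'e, Limits in double categories, \emph{Cahiers de Topologie
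et G\'eom\'etrie Diff\'erentielle Cat\'egoriques} 40 (1999), 162--220.

\bibitem{Lawvere}
F.~W. Lawvere, \emph{Functorial Semantics of Algebraic Theories}, doctoral
thesis, Columbia University, 1963; Reprints in Theory and Applications of
Categories 5 (2004).

\bibitem{MacLane}
S.~Mac~Lane, \emph{Categories for the Working Mathematician}, second edition,
Springer, 1998.

\bibitem{Neumann}
J.~Neumann, Paranatural category theory, arXiv:2307.09289, version of June 2026.

\bibitem{nLab}
nLab authors, Algebra for a profunctor,
\texttt{https://ncatlab.org/nlab/show/algebra+for+a+profunctor}.

\bibitem{Street}
R.~Street, The formal theory of monads, \emph{Journal of Pure and Applied
Algebra} 2 (1972), 149--168.

\end{thebibliography}

\end{document}
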